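\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}

\title[Balanced factorizations and shifted divisor sums]{Balanced Factorizations and the Divisibility Relation $\sigma(n)\mid\sigma(n+h)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $h\ge1$. Fatehizadeh and Luca proved that the integers $n\le x$ with $\sigma(n)\mid\sigma(n+h)$ consist of an explicit family of size $O_h(x/(\log x)^2)$ and at most $x\exp(-(6^{-1/2}+o(1))\sqrt{\log x\log\log x})$ others. We give a short proof, which also lowers the second bound to $x^{1-1/(60\log\log x)}$. It splits each of $n$ and $n+h$ into two coprime factors that are as close as possible. The count of solutions outside the family then needs nothing deeper than Mertens' estimate. The same argument shows that $\sigma(n+h)=\lambda\sigma(n)$ has $O_h(x/(\log x)^2)$ solutions $n\le x$, uniformly in $\lambda>0$.
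\end{abstract}

\maketitle

\section{Introduction}

Write $\sigma(n)$ for the sum of the positive divisors of $n$, and $I(n)=\sigma(n)/n$ for the abundancy index. For a fixed $h\ge1$, the integers $n$ and $n+h$ are nearly coprime, so one expects arithmetic relations between $\sigma(n)$ and $\sigma(n+h)$ to be rare.

The best-known relation is equality. Erd\H{o}s, Pomerance and S\'ark\"ozy \cite{EPS} bounded the number of $n\le x$ with $\sigma(n)=\sigma(n+1)$ by $x\exp(-(\log x)^{1/3})$ for large $x$, and did the same for Euler's function $\varphi$. For other shifts there may be families of solutions that come from prime values of two linear forms. These were described by Graham, Holt and Pomerance \cite{GHP} for $\varphi$ and by Yamada \cite{Yamada} for $\sigma$. Yamada bounded the number of remaining solutions by
\[
x\exp\bigl(-(2^{-1/2}+o(1))\sqrt{\log x\,\log\log\log x}\,\bigr).
\]
For $\varphi$, Li \cite{Li} recently obtained $x\exp(-(\frac12+o(1))\sqrt{\log x\log\log x})$.

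Fatehizadeh and Luca \cite{FL} passed from equality to divisibility. Put
\[
\mathcal B_h=\{n\in\N:\sigma(n)\mid\sigma(n+h)\}.
\]
They defined a regular family $\mathcal R_h$, which we recall in Section~\ref{sec:div}. Let $B_h(x)$ and $R_h(x)$ count the elements of these sets up to $x$. Their main theorem \cite[Theorem~3.6]{FL} asserts that $\mathcal R_h\subseteq\mathcal B_h$, that $R_h(x)\ll_h x/(\log x)^2$, and that
\begin{equation}\label{eq:FL}
0\le B_h(x)-R_h(x)\le
x\exp\Bigl(-\Bigl(\frac1{\sqrt6}+o_h(1)\Bigr)\sqrt{\log x\,\log\log x}\Bigr).
\end{equation}

We give a simpler proof of this theorem. Theorem~\ref{thm:main} contains all three assertions, with \eqref{eq:FL} sharpened to
\[
0\le B_h(x)-R_h(x)\le x\exp\Bigl(-\frac{\log x}{60\log\log x}\Bigr)
\qquad(x\ge x_0(h)).
\]
A few more lines give Theorem~\ref{thm:level}: uniformly in $\lambda>0$, the equation $\sigma(n+h)=\lambda\sigma(n)$ has $O_h(x/(\log x)^2)$ solutions $n\le x$. In \cite[Theorem~4.1]{FL} the bound $O(x/\sqrt{\log\log\log x})$ is proved by a separate probabilistic argument.

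The proof of \eqref{eq:FL} in \cite{FL} works with the largest prime factors $P$ of $n$ and $Q$ of $n+h$. It uses an estimate for smooth numbers, the Luca--Pomerance bound for the mean of $\tau(\sigma(n))$, a nested case analysis beginning with the size of $(P+1,Q+1)$, and an optimization over three parameters. A different factorization makes all of these unnecessary. We write
\[
\{n,n+h\}=\{uU,vV\},\qquad u\le U,\quad v\le V,\quad u\le v,
\]
where in each product the factors are coprime and as close as possible. There are three cases.
\begin{enumerate}
\item If $u$ is large, then $\sigma(u)$ shares a large divisor with $\sigma(v)$ or with $\sigma(V)$. Such pairs are rare. Both $uv$ and $uV$ are at most $n+h$, so the Chinese remainder theorem shows that such $n$ are rare as well.
\item If $u$ is small and $v$ is large, then $U$ is almost always prime, and a linear congruence nearly determines $v$ from $u$ and $V$.
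\item If $u$ and $v$ are both small, then $U$ and $V$ are almost always prime. Two linear equations determine them, unless $n\in\mathcal R_h$.
\end{enumerate}

What we add to earlier work is the use of these two factorizations together, and the argument in the first case. The other ingredients are known. Large common divisors are handled by Rankin's method, much as in Pomerance's work on the fibers of $\varphi$ \cite{Pom}. The congruence in the second case adapts the treatment of $\sigma(n)=kn+a$ by Anavi, Pollack and Pomerance \cite{APP} and by Pollack, Pomerance and Thompson \cite[Section~4]{PPT}. Section~2 of \cite{PPT}, which draws on ideas of Booker, also splits a single integer at a divisor near its square root. The elimination in the third case is the usual one in this subject \cite{EPS,GHP,Yamada}, and the regular family is counted essentially as in \cite{FL}.

Section~\ref{sec:prelim} contains the auxiliary estimates. The divisibility theorem is proved in Section~\ref{sec:div}, and the proportionality bound in Section~\ref{sec:level}.

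\section{Preliminaries}\label{sec:prelim}

The letters $p$ and $q$ denote primes. Implied constants depend at most on $h$, and $x$ is sufficiently large in terms of $h$. Throughout,
\[
z=x^{1/50},\qquad \eta=\frac1{\log\log x}.
\]
No numerical constant has been optimized.

\subsection{Standard estimates}

We use the bound $I(m)\le1+\log m$, Mertens' estimate $\sum_{p\le x}1/p=\log\log x+O(1)$, and the fact that there are $O(\sqrt x)$ squarefull numbers up to $x$.

The upper-bound sieve is needed only for the regular family, in the following form \cite[Chapter~2]{HR}. Let $T\ge2$. If two residue classes are removed modulo each prime in a set $\mathcal P$ of odd primes up to $\sqrt T$, then $O(T\prod_{p\in\mathcal P}(1-2/p))$ integers in $[1,T]$ remain. For integers $0<a<b$, the forms $aL-1$ and $bL-1$ have distinct roots modulo each prime not dividing the even number $E=ab(b-a)$. Hence
\begin{equation}\label{eq:sieve}
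\#\{L\le T: aL-1,\ bL-1\text{ prime}\}
\ll\frac{E^2}{\varphi(E)^2}\,\frac{T}{(\log T)^2}
\ll\frac{T(\log b)^2}{(\log T)^2}.
\end{equation}

\subsection{Two lemmas on the values of $\sigma$}

\begin{lemma}\label{lem:gcd}
For every positive integer $N\le x^2$,
\[
\sum_{\substack{m\le x\\(\sigma(m),N)>z}}\frac1m\le x^{-\eta/55}.
\]
\end{lemma}

\begin{proof}
Put $f(m)=(m,N)^\eta$. Since $f(mm')\le f(m)f(m')$, the sum is at most
\[
z^{-\eta}\sum_{m\le x}\frac{f(\sigma(m))}{m}
\le x^{-\eta/50}\exp\biggl(\sum_{p^j\le x}\frac{f(\sigma(p^j))}{p^j}\biggr).
\]
The terms with $j\ge2$ have sum $O(1)$, because $f(\sigma(p^j))\le(2p^j)^{1/3}$. It therefore suffices to show that $F=\sum_{p\le x}f(p+1)/p$ is $o(\eta\log x)$.

By Cauchy's inequality and the bound $f(m)^2\le\sum_{d\mid(m,N)}d^{2\eta}$,
\[
F^2\ll\sum_{p\le x}\frac1p\sum_{m\le2x}\frac{f(m)^2}{m}
\ll(\log\log x)(\log x)\sum_{d\mid N}d^{2\eta-1}.
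\]
Now $(\log x)^{2\eta}=e^2$, and $N$ has $O(\log x)$ prime factors, so
\[
\sum_{p\mid N}p^{2\eta-1}
\le\sum_{p\le\log x}\frac{e^2}{p}+\sum_{p\mid N}\frac{e^2}{\log x}
\ll\log\log\log x.
\]
Thus $\sum_{d\mid N}d^{2\eta-1}\le\prod_{p\mid N}(1-p^{2\eta-1})^{-1}\le(\log\log x)^{O(1)}$. It follows that $F\le(\log x)^{2/3}=o(\eta\log x)$.
\end{proof}

The next lemma is classical, and much stronger bounds are known \cite{HW,Wirsing}.

\begin{lemma}\label{lem:index}
Uniformly in $\alpha$, there are $O(\sqrt x)$ integers $m\le x$ with $I(m)=\alpha$.
\end{lemma}

\begin{proof}
Every $m$ is the product of a squarefull number and a squarefree number coprime to it. So it suffices to show that $I$ is injective on squarefree numbers. Suppose that $I(a)=I(b)$ with $a\ne b$ squarefree. After cancelling common primes, $a$ and $b$ are coprime and both exceed $1$, and we may assume that $a$ is odd. From $b\sigma(a)=a\sigma(b)$ we get $a\mid\prod_{q\mid a}(q+1)$. The largest prime factor $p$ of $a$ then divides $(q+1)/2$ for some odd prime $q\le p$, which is impossible.
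\end{proof}

\section{Divisibility at a fixed shift}\label{sec:div}

\subsection{The regular family and balanced factorizations}

Fix $h\ge1$. For $u\in\N$, define the coprime integers
\[
a_u=\frac{u}{(u,h)},\qquad b_u=\frac{u+h}{(u,h)}.
\]
Let $\mathcal S_h$ be the set of integers
\begin{equation}\label{eq:family}
n=(u+h)(a_uL-1)\qquad(u,L\in\N)
\end{equation}
for which $a_uL-1$ is a prime not dividing $u+h$, and $b_uL-1$ is a prime not dividing $u$. Let $S_h(x)$ be its counting function. The regular family $\mathcal R_h$ of \cite{FL} is the subset obtained by requiring $u$ to lie in
\[
\mathcal V_h=\{u\ge2: I(u)/I(u+h)\in\N\}.
\]

\begin{lemma}\label{lem:family}
We have $\mathcal B_h\cap\mathcal S_h=\mathcal R_h$ and $S_h(x)\ll x/(\log x)^2$.
\end{lemma}

\begin{proof}
For $n\in\mathcal S_h$ as in \eqref{eq:family} we have $n+h=u(b_uL-1)$, so
\begin{equation}\label{eq:ratio}
\frac{\sigma(n+h)}{\sigma(n)}
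=\frac{\sigma(u)\,b_uL}{\sigma(u+h)\,a_uL}
=\frac{I(u)}{I(u+h)}.
\end{equation}
This ratio is less than $1$ when $u=1$. Hence it is an integer exactly when $u\in\mathcal V_h$, which is the first assertion.

Since $a_uL-1\ge a_uL/2\ge uL/(2h)$, the condition $n\le x$ gives $L\le2hx/u^2$. Using \eqref{eq:sieve} for $u\le x^{1/4}$ and the trivial bound for larger $u$, we obtain
\[
S_h(x)\ll\frac{x}{(\log x)^2}\sum_{u\le x^{1/4}}\frac{(\log(u+h))^2}{u^2}
+\sum_{u>x^{1/4}}\frac{x}{u^2}
\ll\frac{x}{(\log x)^2}.\qedhere
\]
\end{proof}

Among the factorizations $m=uU$ with $(u,U)=1$ and $1\le u\le U$, we call the one with the largest $u$ \emph{balanced}.

\begin{lemma}\label{lem:balanced}
If $m=uU$ is balanced and $u^3<m$, then $U$ is a prime power.
\end{lemma}

\begin{proof}
We have $U>u^2$. Suppose that $U=U_1U_2$ with $(U_1,U_2)=1$ and $1<U_1<U_2$. Then $m=(uU_1)U_2$ is a coprime factorization in which both factors exceed $u$, a contradiction.
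\end{proof}

\subsection{The decomposition theorem}

\begin{theorem}\label{thm:main}
Let $h\ge1$. Then $\mathcal R_h\subseteq\mathcal B_h$ and $R_h(x)\ll_h x/(\log x)^2$. For all $x\ge x_0(h)$,
\begin{equation}\label{eq:main}
0\le B_h(x)-R_h(x)\le x\exp\Bigl(-\frac{\log x}{60\log\log x}\Bigr).
\end{equation}
In particular, \eqref{eq:FL} holds.
\end{theorem}

We count the solutions with a given ratio $\sigma(n+h)/\sigma(n)$. Allowing rational ratios makes the roles of $n$ and $n+h$ symmetric.

\begin{proposition}\label{prop:main}
Uniformly for positive integers $r,s\le z$, the equation
\[
r\sigma(n)=s\sigma(n+h)
\]
has $O(x^{1-\eta/55}\log x)$ solutions $n\le x$ outside $\mathcal S_h$.
\end{proposition}

\begin{proof}
Discarding $O(x^{3/4})$ values of $n$, we may assume that $x^{3/4}<n\le x-h$, and that neither $n$ nor $n+h$ is a squarefull number times an integer at most $x^{1/4}$. Let $uU$ and $vV$ be the balanced factorizations of $n$ and $n+h$, taken in an order for which $u\le v$. By Lemma~\ref{lem:balanced},
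\begin{equation}\label{eq:prime}
U\text{ is prime if }u\le x^{1/4},\qquad
V\text{ is prime if }v\le x^{1/4}.
\end{equation}
We count the two possible orders separately. After interchanging $r$ and $s$ if necessary, we have
\begin{equation}\label{eq:system}
vV-uU=H,\qquad r\sigma(u)\sigma(U)=s\sigma(v)\sigma(V),
\end{equation}
with $H\in\{h,-h\}$ fixed. Either of $uU$ and $vV$ determines $n$.

\medskip
\noindent\emph{Case 1: $u>z^3$.}
Since $\sigma(u)$ divides $s\sigma(v)\sigma(V)$,
\[
z^3<\sigma(u)\le s\cdot(\sigma(u),\sigma(v))\cdot(\sigma(u),\sigma(V)).
\]
Thus $(\sigma(u),\sigma(w))>z$ for some $w\in\{v,V\}$. For either choice, $uw\le vV\le x$.

Fix $u$ and $w$. The integer $m=uU\le x$ satisfies $u\mid m$ and $w\mid m+H$. These conditions force $(u,w)\mid h$, and they place $m$ in one residue class modulo $\operatorname{lcm}(u,w)\ge uw/h$. This leaves at most $1+hx/(uw)\ll x/(uw)$ values of $m$. By Lemma~\ref{lem:gcd} with $N=\sigma(w)$, the number of solutions in this case is
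\[
\ll x\sum_{w\le x}\frac1w\sum_{\substack{u\le x\\(\sigma(u),\sigma(w))>z}}\frac1u
\ll x^{1-\eta/55}\log x.
\]

\medskip
\noindent\emph{Case 2: $u\le z^3$ and $v>x^{1/4}$.}
Here $V<x^{3/4}$, and $U$ is prime by \eqref{eq:prime}. Hence $u\sigma(U)=vV+u-H$, and \eqref{eq:system} gives
\begin{equation}\label{eq:case2}
r\sigma(u)(vV+u-H)=su\,\sigma(v)\sigma(V).
\end{equation}
If $u=H$, then $u=h$ and $I(vV)=rI(h)/s$. By Lemma~\ref{lem:index} there are $O(\sqrt x)$ such solutions.

If $u\ne H$, fix $u$ and $V$. Then \eqref{eq:case2} gives
\[
Av\equiv C\pmod{\sigma(V)},\qquad
A=r\sigma(u)V,\quad C=r\sigma(u)(H-u)\ne0.
\]
If this congruence is solvable, then it has $(A,\sigma(V))$ solutions modulo $\sigma(V)$, and that number divides $C$. As $1\le v\le V\le\sigma(V)$, there are at most $|C|\ll z^7\log x$ values of $v$. Summing over $u$ and $V$, we find that the number of solutions is
\[
\ll z^{10}x^{3/4}\log x=x^{19/20}\log x.
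\]

\medskip
\noindent\emph{Case 3: $v\le x^{1/4}$.}
Both $U$ and $V$ are prime by \eqref{eq:prime}, so \eqref{eq:system} reads
\[
v(V+1)-u(U+1)=H+v-u,\qquad
\frac{V+1}{U+1}=\frac{r\sigma(u)}{s\sigma(v)}.
\]
If $H+v-u\ne0$, then for given $u$ and $v$ these equations have at most one solution $(U,V)$. This accounts for at most $\sqrt x$ values of $n$.

If $H+v-u=0$, then $u\le v$ forces $H=-h$ and $v=u+h$. So $n=(u+h)V$ and $b_u(V+1)=a_u(U+1)$. Hence $V=a_uL-1$ and $U=b_uL-1$ for some $L\in\N$. Since $(V,u+h)=(U,u)=1$, we have $n\in\mathcal S_h$, and such $n$ are not being counted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:family} gives the assertions about $\mathcal R_h$. It also shows that $B_h(x)-R_h(x)$ counts the $n\le x$ in $\mathcal B_h\setminus\mathcal S_h$. For such $n$, the integer $r=\sigma(n+h)/\sigma(n)$ satisfies $r\le(1+h)I(n+h)\ll\log x$. Applying Proposition~\ref{prop:main} with $s=1$ to each possible $r$, we obtain
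\[
B_h(x)-R_h(x)\ll x^{1-\eta/55}(\log x)^2=o(x^{1-\eta/60}).
\]
This proves \eqref{eq:main}. The bound \eqref{eq:FL} follows because $\sqrt{\log x\log\log x}=o(\log x/\log\log x)$.
\end{proof}

\subsection{Consequences}

\begin{corollary}
For every $h\ge1$ we have $B_h(x)\ll_h x/(\log x)^2$. If $\mathcal V_h=\varnothing$, then $B_h(x)\le x^{1-\eta/60}$ for large $x$.
\end{corollary}

\begin{proof}
Both statements follow from Theorem~\ref{thm:main}, since $\mathcal R_h$ is empty when $\mathcal V_h$ is.
\end{proof}

The next statement sharpens Yamada's bound for $\sigma(n)=\sigma(n+h)$.

\begin{corollary}
Let $h\ge1$ and let $x$ be large. With at most $x^{1-\eta/60}$ exceptions, every solution $n\le x$ of $\sigma(n)=\sigma(n+h)$ is a member \eqref{eq:family} of $\mathcal S_h$ with $I(u)=I(u+h)$.
\end{corollary}

\begin{proof}
Combine \eqref{eq:main} with \eqref{eq:ratio}.
\end{proof}

\section{A uniform bound for proportional values}\label{sec:level}

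For a nonzero integer $h$ and a real number $\lambda>0$, let $A_{h,\lambda}(x)$ count the positive integers $n\le x$ with $n+h\ge1$ and $\sigma(n+h)=\lambda\sigma(n)$.

\begin{theorem}\label{thm:level}
For every nonzero integer $h$,
\[
\sup_{\lambda>0}A_{h,\lambda}(x)\ll_h\frac{x}{(\log x)^2}.
\]
In particular, the supremum is at most $x/\sqrt{\log\log\log x}$ for $x\ge x_0(h)$.
\end{theorem}

\begin{proof}
For $h\ge1$ we have $A_{-h,\lambda}(x)\le A_{h,1/\lambda}(x)$, so we may assume that $h\ge1$. It suffices to count the solutions $n\le x-h$, and we may suppose that there is one. Write $\lambda=r/s$ in lowest terms. Every solution satisfies $s\mid\sigma(n)$ and $r\mid\sigma(n+h)$, so $N=\max(r,s)\le x^2$.

If $N\le z$, the bound follows from Proposition~\ref{prop:main} and Lemma~\ref{lem:family}. If $N>z$, then by Lemma~\ref{lem:gcd} the number of solutions is at most
\[
\#\{m\le x:N\mid\sigma(m)\}
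\le x\sum_{\substack{m\le x\\N\mid\sigma(m)}}\frac1m
\le x^{1-\eta/55}\ll\frac{x}{(\log x)^2}.\qedhere
\]
\end{proof}

\end{document}
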